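\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dvh}{\operatorname{div}_h}
\newcommand{\nablah}{\nabla_h}
\newcommand{\deltah}{\Delta_h}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\Ez}{\mathfrak E_0}

\newtheorem{df}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A Short Proof of the Global Existence of Weak Solutions to the Compressible Primitive Equations with Degenerate Viscosities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand\thefootnote{}\footnotetext{\textit{Mathematics Subject Classification}: 35Q30, 35Q35, 76N10}}

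\begin{abstract}
Liu and Titi proved that the three-dimensional compressible primitive equations, with viscosity equal to the density, have global weak solutions obeying the energy inequality, the Bresch--Desjardins entropy inequality and the Mellet--Vasseur estimate. We give a short, self-contained proof of their theorem. Our approximating problem has one small parameter, and its solutions are weak and may contain vacuum. A Galerkin scheme for the effective velocity yields the Bresch--Desjardins bounds. The other two estimates follow from a chain rule, which we prove by density-weighted mollification.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The compressible primitive equations}

This paper concerns the system
\begin{equation*}\tag{CPE}\label{CPE}
\begin{cases}
\dt\rho+\dvh(\rho v)+\dz(\rho w)=0,\\
\dt(\rho v)+\dvh(\rho v\otimes v)+\dz(\rho wv)+\nablah\rho^\gamma=\dvh(\rho\D(v))+\dz(\rho\dz v),\\
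\dz\rho^\gamma=0,
\end{cases}
\end{equation*}
with $\gamma>1$, posed in $\Omega=\Omega_h\times(0,1)$, where $\Omega_h=\mathbb T^2$. The unknowns are the density $\rho$, the horizontal velocity $v\in\mathbb R^2$ and the vertical velocity $w\in\mathbb R$. The subscript $h$ refers to the horizontal variables $(x,y)$, and $\D(v)=\frac12(\nablah v+\nablah v^\top)$. The boundary and initial conditions are
\begin{equation}\label{bc}
(\dz v,w)|_{z=0,1}=(0,0),\qquad(\rho,\rho v)|_{t=0}=(\rho_0,m_0).
\end{equation}
The system models an isentropic atmosphere in hydrostatic balance, with gravity neglected. Its viscosity vanishes in vacuum, and it contains no evolution equation for $w$.

The mathematical study of the primitive equations goes back to Lions, Temam and Wang \cite{LTW}. For degenerate viscosities, the basic tools are the entropy of Bresch and Desjardins \cite{BD} and the logarithmic velocity estimate of Mellet and Vasseur \cite{MV}. Stability of weak solutions to compressible primitive equations was studied in \cite{ENS,TG}, where the entropy is shown to control $\rho^{1/2}\dz w$ as well. Existence for \eqref{CPE} is due to Liu and Titi \cite{LT}. The different problem with constant viscosities was recently solved for $\gamma>2$ by Hieber and Mucha \cite{HM}.

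The hard part of an existence proof is to construct approximations that respect the energy, the entropy and the logarithmic estimate together. Two methods are in use. The first, due to Li and Xin \cite{LX} and followed in \cite{LT}, designs a system with global strong solutions. In \cite{LT} this takes a $4$-Laplacian and a singular source in the continuity equation, a De Giorgi iteration, a nonlinear Calder\'on--Zygmund estimate, $H^2$ bounds for the velocity, and two nested Galerkin schemes. The second, due to Vasseur and Yu \cite{VY} and developed by Lacroix-Violet and Vasseur \cite{LV}, renormalizes weak solutions of a system with drag and capillarity, using cut-offs in the density and DiPerna--Lions commutators. Those weak solutions come from a further approximation, with cold pressure and high-order terms. Wang, Dou and Jiu \cite{WDJ} used such a hierarchy for the isothermal primitive equations with gravity and damping; a recent implementation for a Navier--Stokes system \cite{JP} has seven small parameters.

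Our proof is closest to the second method, and takes from \cite{VY,LV} the idea of deriving velocity estimates for weak solutions that have additional $L^4$ bounds. We regularize \eqref{CPE} only by replacing $\dt$ with $\dt-\eps\deltah$ and adding the drag $\eps\rho|v|^2v$. There are three steps.
\begin{enumerate}
\item We discretize the effective velocity $u=v+\frac12\nablah\log\rho$. Since $u$ is then an admissible test function, one identity gives bounds that are uniform both in $\eps$ and in the Galerkin dimension. The identity is a version of the $\kappa$-entropy of Bresch, Desjardins and Zatorska \cite{BDZ}; the effective velocity was also used to construct solutions in \cite{Ju,GL}. We keep the continuity equation exact, so the auxiliary unknown and the smoothing parameters of \cite{BDZ} are not needed.
\item We prove a chain rule for weak solutions of the regularized system by working with the quotient of the mollified momentum by the mollified density. This is the Favre average, used for energy balances in \cite{LS,DE}. With a strictly positive kernel, as in \cite[Section 8.1]{AGS}, it is defined even in vacuum. Every error term is then a covariance, which vanishes in the limit by H\"older's inequality.
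\item One compactness statement, modelled on \cite{MV}, removes first the discretization and then $\eps$.
\end{enumerate}
The contribution of this paper is the combination of the first two steps. It makes strong solutions, capillarity, cold pressure and density cut-offs unnecessary, and no pointwise bound on the density is used beyond a fixed Galerkin level. The cited works are mentioned for credit only; the proof relies on textbook facts alone.

As in \cite{LT}, we assume that for some $\varpi>0$,
\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0=\rho_0(x,y)\in L^1(\Omega)\cap L^\gamma(\Omega),\qquad\nablah\rho_0^{1/2}\in L^2(\Omega),\\
m_0=\rho_0v_0\in L^{2\gamma/(\gamma+1)}(\Omega),\qquad\rho_0|v_0|^2,\ \rho_0|v_0|^{2+\varpi}\in L^1(\Omega),
\end{gathered}
\end{equation}
where $v_0=0$ on $\{\rho_0=0\}$. The size of the data is measured by
\[
\Ez:=\int_\Omega\bigl(\rho_0+\rho_0^\gamma+\rho_0|v_0|^2+\rho_0|v_0|^{2+\varpi}\bigr)+\|\nablah\rho_0^{1/2}\|_{L^2(\Omega)}.
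\]

The next subsection contains the averaging lemma and the theorem. Section \ref{sec:approx} defines the approximating solutions, section \ref{sec:uniform} estimates them, and section \ref{sec:exist} sets up the Galerkin scheme. Both limits are taken in section \ref{sec:compact}.

\subsection{Preliminaries and the main theorem}

We work on the torus $\Omega_e:=\Omega_h\times(\mathbb R/2\mathbb Z)$, with $v$ even and $w$ odd in $z$; the data are extended evenly. The symbol $\int$ denotes the integral over $\Omega_e$ with respect to half the Lebesgue measure, so that $\int f=\int_\Omega f$ for even $f$. We put $Q_T:=\Omega_e\times(0,T)$ and $\nabla=(\partial_1,\partial_2,\partial_3):=(\nablah,\dz)$. For matrices, $(\nabla v)_{ij}=\partial_iv_j$ and $(\dv A)_j=\sum_i\partial_iA_{ij}$. The operator $G_\delta:=e^{\delta\Delta}$ is the heat semigroup on $\Omega_e$. We fix a smooth non-increasing function $\chi$ on $[0,\infty)$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

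Suprema in time are essential suprema. We say that $f'\le g$ \emph{with initial value} $f_0$ if
\[
-\int_0^\infty\theta'f\,dt\le\theta(0)f_0+\int_0^\infty\theta g\,dt\qquad\text{for all }0\le\theta\in C_c^\infty([0,\infty)).
\]
This implies $f'\le g$ in distributions, and $f(t)\le f_0+\int_0^tg$ for almost every $t$. The same convention applies to equalities.

Every density below is independent of $z$ and satisfies $\rho^{1/2}\in L^\infty(0,T;H^1)$. The two-dimensional Sobolev inequality therefore gives
\begin{equation}\label{sobolev}
\int\rho^p\le C_p\Bigl(\int\rho+\int|\nablah\rho^{1/2}|^2\Bigr)^p,\qquad1\le p<\infty.
\end{equation}
We write $L^p_\rho$ for $L^p(Q_T)$ with weight $\rho$, and set its elements to zero on $\{\rho=0\}$. Let
\[
q=(q_1,q_2):=\nablah\rho/\rho,\qquad q_3:=0,
\]
so that $\rho^{1/2}q=2\nablah\rho^{1/2}$. Derivatives of velocities have their usual weighted meaning (cf.\ \cite{LV}): for $f\in L^2_\rho$, we say that $\partial_if\in L^2_\rho$ if there is an element of $L^2_\rho$, denoted by $\partial_if$, such that
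\begin{equation}\label{deriv}
\partial_i(\rho f)=\rho\,\partial_if+\rho q_if\qquad\text{in distributions.}
\end{equation}

Suppose that $\int\rho(t)>0$ for almost every $t$. The heat kernel is strictly positive, so we may define
\[
\rho^\delta:=G_\delta\rho>0,\qquad[f]:=\frac{G_\delta(\rho f)}{\rho^\delta},\qquad R(f,g):=[fg]-[f][g].
\]

\begin{lm}[Weighted averages]\label{lm:favre}
Let $1\le p<\infty$. The limits below are taken as $\delta\to0$.
\begin{itemize}
\item[(a)] If $f\in L^p_\rho$, then $\int\rho^\delta|[f]|^p\le\int\rho|f|^p$ for almost every $t$, $[f]\to f$ in measure on $\{\rho>0\}$, and $(\rho^\delta)^{1/p}[f]\to\rho^{1/p}f$ in $L^p(Q_T)$.
\item[(b)] If $f,g\in L^{2p}_\rho$, then $(\rho^\delta)^{1/p}R(f,g)\to0$ in $L^p(Q_T)$.
\item[(c)] If $f,\partial_if\in L^2_\rho$, then $\partial_i[f]=[\partial_if]+R(q_i,f)$.
\item[(d)] If $f,g,\dz f,\dz g\in L^2_\rho$, then $\dz R(f,g)=R(\dz f,g)+R(f,\dz g)$.
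\end{itemize}
\end{lm}

\begin{proof}
(a) At each point, $[f]$ is the mean of $f$ for a probability measure. Jensen's inequality gives $\rho^\delta|[f]|^p\le G_\delta(\rho|f|^p)$, and hence the first claim. The second holds because $G_\delta(\rho f)\to\rho f$ and $\rho^\delta\to\rho$ in $L^1$. If $f$ is bounded, then $|[f]|\le\|f\|_{L^\infty}$ and
\[
\|(\rho^\delta)^{1/p}[f]-\rho^{1/p}f\|_{L^p}\le\|f\|_{L^\infty}\|\rho^\delta-\rho\|_{L^1}^{1/p}+\|\rho^{1/p}([f]-f)\|_{L^p}\to0
\]
by dominated convergence. The general case follows by density, since the linear maps $f\mapsto(\rho^\delta)^{1/p}[f]$ from $L^p_\rho$ to $L^p$ have norm at most one.

(b) By (a) and H\"older's inequality, both $(\rho^\delta)^{1/p}[fg]$ and $(\rho^\delta)^{1/p}[f][g]$ tend to $\rho^{1/p}fg$ in $L^p$.

(c) Applying $G_\delta$ to \eqref{deriv} gives $\partial_i(\rho^\delta[f])=\rho^\delta([\partial_if]+[q_if])$, while $\partial_i\rho^\delta=\rho^\delta[q_i]$.

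(d) By \eqref{deriv}, $f$ and $g$ are absolutely continuous in $z$ for almost every $(x,y,t)$ with $\rho>0$. Hence $\dz(\rho fg)=\rho(g\dz f+f\dz g)\in L^1$. Apply $G_\delta$, and use that $\dz\rho^\delta=0$.
\end{proof}

The lemma applies equally to time-independent functions, such as the initial data. We now recall the notion of solution from \cite{LT}.

\begin{df}[Weak solutions]\label{def:weak}
A triple $(\rho,v,w)$, with $\rho=\rho(x,y,t)\ge0$, is a weak solution to \eqref{CPE}, \eqref{bc} in $\Omega\times(0,T)$ if the following hold.
\begin{itemize}
\item Regularity: $\rho\in L^\infty(0,T;L^1\cap L^\gamma)$, and
\[
\nablah\rho^{1/2},\ \rho^{1/2}v\in L^\infty(0,T;L^2),\qquad\nablah\rho^{\gamma/2},\ \rho^{1/2}\nabla v,\ \rho^{1/2}\dz w\in L^2(0,T;L^2).
\]
\item For all scalar $\psi$ and $\mathbb R^2$-valued $\phi$ in $C_c^\infty(\overline\Omega\times[0,T))$,
\begin{gather*}
\int_\Omega\rho_0\psi|_{t=0}+\int_0^T\!\!\int_\Omega\rho\bigl(\dt\psi+v\cdot\nablah\psi+w\dz\psi\bigr)=0,\\
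\int_\Omega m_0\cdot\phi|_{t=0}+\int_0^T\!\!\int_\Omega\bigl(\rho v\cdot\dt\phi+\rho v\otimes v:\nablah\phi+\rho wv\cdot\dz\phi+\rho^\gamma\dvh\phi\bigr)\\
=\int_0^T\!\!\int_\Omega\rho\bigl(\D(v):\nablah\phi+\dz v\cdot\dz\phi\bigr).
\end{gather*}
\item The energy inequality holds in $\mathcal D'(0,T)$:
\begin{equation}\label{energy}
\frac d{dt}\int_\Omega\Bigl(\frac12\rho|v|^2+\frac{\rho^\gamma}{\gamma-1}\Bigr)+\int_\Omega\rho\bigl(|\D(v)|^2+|\dz v|^2\bigr)\le0.
\end{equation}
\item The entropy inequality holds:
\begin{equation}\label{entropy}
\begin{aligned}
&\sup_{0\le t\le T}\int_\Omega\bigl(|\nablah\rho^{1/2}|^2+\rho(e+|v|^2)\log(e+|v|^2)\bigr)\\
&\qquad+\int_0^T\!\!\int_\Omega\bigl(\rho|\nablah v|^2+\rho|\dz w|^2+\rho^{\gamma-2}|\nablah\rho|^2\bigr)\le C_T\Ez.
\end{aligned}
\end{equation}
\end{itemize}
\end{df}

Here $\rho^{\gamma-2}|\nablah\rho|^2$ stands for $4\gamma^{-2}|\nablah\rho^{\gamma/2}|^2$. As in \cite[Section 3]{LT}, the constant $C_T$ depends on $T$ and on the size of the data.

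\begin{thm}[Liu--Titi]\label{main}
Let $\gamma>1$ and assume \eqref{data}. There is a triple $(\rho,v,w)$ on $\Omega\times(0,\infty)$ that is a weak solution in the sense of Definition \ref{def:weak} for every $T>0$. One may take $C_T=C(\gamma,\varpi)(1+T)(1+\Ez)^{8\gamma-7}$.
\end{thm}

If $\rho_0\equiv0$, the zero solution will do, so we assume $\int\rho_0>0$. We put
\begin{equation}\label{K}
K:=\int\bigl(\rho_0+\rho_0^\gamma+\rho_0|v_0|^2+|\nablah\rho_0^{1/2}|^2\bigr)\le\Ez(1+\Ez).
\end{equation}

\section{The approximating problem}\label{sec:approx}

For $0\le\eps\le1/8$, consider the following system on $\Omega_e$, with $\dz\rho=0$:
\begin{equation}\label{approx}
\begin{cases}
(\dt-\eps\deltah)\rho+\dvh(\rho v)+\dz(\rho w)=0,\\
(\dt-\eps\deltah)(\rho v)+\dvh(\rho v\otimes v)+\dz(\rho wv)+\nablah\rho^\gamma\\
\qquad=\dvh(\rho\D(v))+\dz(\rho\dz v)-\eps\rho|v|^2v.
\end{cases}
\end{equation}
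The diffusion will give $q\in L^4_\rho$, and the drag will give $v\in L^4_\rho$. Introduce the vector $b$ and the $3\times2$ matrix $S$ by
\[
b:=(v-\eps q,\,w),\qquad S:=\begin{pmatrix}\D(v)+\eps\nablah v-\rho^{\gamma-1}I\\ \dz v^\top\end{pmatrix}.
\]
In view of \eqref{deriv}, system \eqref{approx} reads
\begin{equation}\label{flux}
\dt\rho+\dv(\rho b)=0,\qquad\dt(\rho v)+\dv(\rho b\otimes v)=\dv(\rho S)-\eps\rho|v|^2v.
\end{equation}
For $n\in\mathbb N$, let $X_n$ be the space of $\mathbb R^2$-valued trigonometric polynomials on $\Omega_e$ that are even in $z$ and have degree at most $n$ in each variable. One definition covers all levels of the construction.

\begin{df}[Approximating solutions]\label{def:approx}
Let $0\le\eps\le1/8$ and $n\in\mathbb N\cup\{\infty\}$. An $(\eps,n)$-solution is a triple $(\rho,v,w)$ on $\Omega_e\times(0,\infty)$, with $\rho\ge0$ independent of $z$, $v$ even and $w$ odd in $z$, that has the following properties.
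\begin{itemize}
\item[(i)] $\rho^{1/2}\in L^\infty(0,\infty;H^1)$, $\int\rho(t)=\int\rho_0$ for almost every $t$, and
\begin{equation}\label{BD}
\begin{aligned}
&\sup_{t>0}\int\bigl(\rho|v|^2+\rho|q|^2+\rho^\gamma\bigr)+\int_0^\infty\!\!\int|\nablah\rho^{\gamma/2}|^2\\
&\quad+\int_0^\infty\!\!\int\rho\bigl(|\nabla v|^2+|\dz w|^2+|w|^2+\eps|v|^4+\eps|q|^4\bigr)\le C_*K,
\end{aligned}
\end{equation}
where $C_*=C_*(\gamma)$ is the constant found in section \ref{sec:apriori}.
\item[(ii)] With the convention $G_{1/\infty}=\mathrm{Id}$,
\begin{gather}
\int(G_{1/n}\rho_0)\psi|_{t=0}+\int_0^\infty\!\!\int\rho(\dt\psi+b\cdot\nabla\psi)=0,\label{weak1}\\
\int(G_{1/n}m_0)\cdot\phi|_{t=0}+\int_0^\infty\!\!\int\rho\bigl(v\cdot\dt\phi+(b\otimes v-S):\nabla\phi-\eps|v|^2v\cdot\phi\bigr)=0\label{weak2}
\end{gather}
for all $\psi,\phi\in C_c^\infty(\Omega_e\times[0,\infty))$. If $n<\infty$, only those $\phi$ with $\phi(t)\in X_n$ for all $t$ are admitted.
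\item[(iii)] With initial value $\int\rho_0^\gamma/(\gamma-1)$,
\begin{equation}\label{internal}
\frac d{dt}\int\frac{\rho^\gamma}{\gamma-1}\le-\int\rho^\gamma\dvh v.
\end{equation}
\end{itemize}
\end{df}

By \eqref{BD} and \eqref{sobolev}, the norms of $b$ and $S$ in $L^2_\rho$, and of $\eps|v|^3$ in $L^1_\rho$, are bounded on each $Q_T$ independently of $\eps$ and $n$. In particular, all the integrals above converge.

\begin{prop}[Existence of approximating solutions]\label{prop:exist}
For every $\eps\in(0,1/8]$ there is an $(\eps,\infty)$-solution.
\end{prop}

The proof occupies section \ref{sec:exist} and is completed in section \ref{sec:final}.

\section{Estimates independent of $\eps$}\label{sec:uniform}

The Bresch--Desjardins bounds are already contained in \eqref{BD}. This section supplies the remaining two estimates. Here $C$ depends only on $\gamma$.

\begin{prop}\label{prop:uniform}
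Let $(\rho,v,w)$ be an $(\eps,\infty)$-solution with $\eps>0$. Then \eqref{energy} holds, with initial value the energy of $(\rho_0,v_0)$, and for every $T>0$,
\begin{equation}\label{MV}
\begin{aligned}
\sup_{0\le t\le T}\int\rho(e+|v|^2)\log(e+|v|^2)&\le\int\rho_0(e+|v_0|^2)\log(e+|v_0|^2)\\
&\quad+C(1+T)(K+K^{4\gamma-3}).
\end{aligned}
\end{equation}
\end{prop}

We fix such a solution and prove the proposition in the next three subsections.

\subsection{The chain rule}

\begin{lm}\label{lm:chain}
Let $\Phi\in C^2(\mathbb R^2)$ be constant outside a ball, with gradient $\Phi'$ and Hessian $\Phi''$. Then, with initial value $\int\rho_0\Phi(v_0)$,
\begin{equation}\label{chain}
\frac d{dt}\int\rho\Phi(v)=-\int\rho\,\Bigl(S:\bigl(\nabla v\,\Phi''(v)\bigr)+\eps|v|^2v\cdot\Phi'(v)\Bigr).
\end{equation}
\end{lm}

\begin{proof}
Fix $T$ and put $V:=[v]$. Apply $G_\delta$ to \eqref{flux}; that is, use translates of the heat kernel in \eqref{weak1} and \eqref{weak2}. Writing $[b_iv]=[b_i]V+R(b_i,v)$, we obtain
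\begin{equation}\label{mollified}
\begin{gathered}
\dt\rho^\delta+\dv(\rho^\delta[b])=0,\\
\dt(\rho^\delta V)+\dv(\rho^\delta[b]\otimes V)=\dv(\rho^\delta S^\delta)-\rho^\delta f^\delta,
\end{gathered}
\end{equation}
where
\[
S^\delta_{ij}:=\begin{cases}[S_{ij}]-R(b_i,v_j),&i=1,2,\\ [S_{3j}],&i=3,\end{cases}
\qquad f^\delta:=\dz R(w,v)+\eps[|v|^2v].
\]
The mass is constant, so $\rho^\delta$ is bounded below by a positive constant depending on $\delta$. The fluxes in \eqref{flux} belong to $L^1(Q_T)$. Hence $\rho^\delta$ and $V$ belong to $W^{1,1}(0,T;C^k(\Omega_e))$ for every $k$, with initial values $G_\delta\rho_0$ and $[v_0]=G_\delta m_0/G_\delta\rho_0$. The left side of the second equation in \eqref{mollified} equals $\rho^\delta(\dt+[b]\cdot\nabla)V$. Multiplying by $\Phi'(V)$ and integrating, we get
\begin{equation}\label{chain-delta}
\frac d{dt}\int\rho^\delta\Phi(V)=-\int\rho^\delta\Bigl(S^\delta:\bigl(\nabla V\,\Phi''(V)\bigr)+f^\delta\cdot\Phi'(V)\Bigr).
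\end{equation}

Now let $\delta\to0$. Since $\eps>0$, the functions $v,q,b_1,b_2$ belong to $L^4_\rho$. Parts (a), (b) and (c) of Lemma \ref{lm:favre}, with $p=2$, give
\[
(\rho^\delta)^{1/2}\nabla V\to\rho^{1/2}\nabla v,\qquad(\rho^\delta)^{1/2}S^\delta\to\rho^{1/2}S\qquad\text{in }L^2(Q_T).
\]
The functions $v,w,\dz v,\dz w$ belong to $L^2_\rho$. Parts (a), (b) and (d), with $p=1$, give
\[
\rho^\delta f^\delta=\rho^\delta\bigl(R(\dz w,v)+R(w,\dz v)+\eps[|v|^2v]\bigr)\to\eps\rho|v|^2v\qquad\text{in }L^1(Q_T).
\]
Thus every integrand in \eqref{chain-delta} is a sum of terms $F_\delta\,h(V)$, where $h$ is bounded and continuous, $F_\delta\to F$ in $L^1(Q_T)$, and $F=0$ on $\{\rho=0\}$. As $V\to v$ in measure on $\{\rho>0\}$, such a term converges to $F\,h(v)$ in $L^1(Q_T)$. The same argument on $\Omega_e$ shows that $\int(G_\delta\rho_0)\Phi([v_0])\to\int\rho_0\Phi(v_0)$. Testing \eqref{chain-delta} with $\theta\in C_c^\infty([0,T))$ and passing to the limit proves \eqref{chain}.
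\end{proof}

Let $0\le a\in C_c^1([0,\infty))$, $A(s):=\int_0^sa$ and $\Phi(\xi):=\frac12A(|\xi|^2)$. Then $\Phi'=a\xi$ and $\Phi''=aI+2a'\xi\otimes\xi$. Moreover,
\[
S:\nabla v=|\D(v)|^2+|\dz v|^2+\eps|\nablah v|^2-\rho^{\gamma-1}\dvh v.
\]
Discarding two terms of favorable sign in \eqref{chain}, we find
\begin{equation}\label{master}
\begin{aligned}
&\frac12\frac d{dt}\int\rho A(|v|^2)+\int\rho a\bigl(|\D(v)|^2+|\dz v|^2\bigr)\\
&\qquad\le\int a\rho^\gamma\dvh v+2\int\rho\,|v|^2|a'|\,|S|\,|\nabla v|,
\end{aligned}
\end{equation}
with initial value $\frac12\int\rho_0A(|v_0|^2)$. Here $a$ and $a'$ are evaluated at $|v|^2$.

\subsection{The energy inequality}

Take $a(s)=\chi(s/k)$ and let $k\to\infty$. Then $a\uparrow1$ and $A(s)\uparrow s$, while $sa'(s)$ is uniformly bounded and tends to zero pointwise. Since $S,\nabla v\in L^2_\rho$, dominated convergence in \eqref{master} gives
\[
\frac12\frac d{dt}\int\rho|v|^2+\int\rho\bigl(|\D(v)|^2+|\dz v|^2\bigr)\le\int\rho^\gamma\dvh v,
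\]
with initial value $\frac12\int\rho_0|v_0|^2$. Adding \eqref{internal} yields \eqref{energy}.

\subsection{The Mellet--Vasseur estimate}

Let $\ell(s):=1+\log(e+s)$ and take $a=\ell\,\chi(\ell/k)$. Then $0\le a\le\ell$. Also $s|a'(s)|\le C$ uniformly in $k$, because $s\ell'(s)\le1$ and $r\mapsto r\chi(r)$ has a bounded derivative. We have $|S|\le C(|\nabla v|+\rho^{\gamma-1})$ and $1\le\ell(s)^4\le C(1+s)$. By Young's inequality, the right side of \eqref{master} is therefore at most
\[
C\int\bigl(\rho|\nabla v|^2+\rho^{2\gamma-1}\ell(|v|^2)^2\bigr)\le C\int\bigl(\rho|\nabla v|^2+\rho^{4\gamma-3}+\rho+\rho|v|^2\bigr).
\]
By \eqref{BD} and \eqref{sobolev}, the integral of this over $(0,T)$ is at most $C(1+T)(K+K^{4\gamma-3})$. As $k\to\infty$, $A(s)$ increases to $(e+s)\log(e+s)-e$. Monotone convergence and conservation of mass give \eqref{MV}, and Proposition \ref{prop:uniform} is proved.

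\section{The Galerkin approximation}\label{sec:exist}

\begin{prop}\label{prop:galerkin}
For all $\eps\in(0,1/8]$ and $n\in\mathbb N$ there is an $(\eps,n)$-solution.
\end{prop}

Let $P_n$ be the $L^2$-orthogonal projection onto $X_n$, let $\nu:=\frac12+\eps$, and let $\overline u:=\int_0^1u\,dz$. The unknowns are $\rho(x,y,t)>0$ and $u(t)\in X_n$. They determine $q=\nablah\log\rho$ and
\begin{equation}\label{vw}
v:=u-\tfrac12q,\qquad w:=-\rho^{-1}\int_0^z\dvh\bigl(\rho(u-\overline u)\bigr)\,dz'.
\end{equation}
Since $u-\overline u$ is even in $z$ and has zero vertical mean, $w$ is odd and $2$-periodic. We solve
\begin{equation}\label{galerkin}
\begin{cases}
\dt\rho+\dvh(\rho\overline u)=\nu\deltah\rho,\\
\frac d{dt}P_n(\rho v)=P_n\bigl(\dv(\rho S-\rho b\otimes v)-\eps\rho|v|^2v\bigr),\\
\rho|_{t=0}=G_{1/n}\rho_0,\qquad P_n(\rho v)|_{t=0}=P_nG_{1/n}m_0.
\end{cases}
\end{equation}
By \eqref{vw}, the first equation is exactly the continuity equation in \eqref{approx}. A global solution of \eqref{galerkin} thus conserves mass and satisfies part (ii) of Definition \ref{def:approx}.

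\subsection{The a priori estimate}\label{sec:apriori}

Consider a solution of \eqref{galerkin} that is smooth in space and $C^1$ in time. We verify \eqref{BD} and \eqref{internal} on its interval of existence. For a field $f$, set
\[
\TT f:=\dt(\rho f)+\dv(\rho b\otimes f)-\eps\dvh(\rho\nablah f).
\]
Because $\dt\rho+\dv(\rho b)=0$,
\begin{equation}\label{T}
\int f\cdot\TT f=\frac12\frac d{dt}\int\rho|f|^2+\eps\int\rho|\nablah f|^2.
\end{equation}
The horizontal gradient of the continuity equation is
\begin{equation}\label{Tq}
\TT q=-\dvh(\rho\nablah v^\top)-\rho\nablah\dz w,
\end{equation}
and the second equation in \eqref{galerkin} is
\begin{equation}\label{Tv}
P_n\TT v=P_n\bigl(\dvh(\rho\D(v))+\dz(\rho\dz v)-\nablah\rho^\gamma-\eps\rho|v|^2v\bigr).
\end{equation}
Test \eqref{Tv} with $u\in X_n$, test \eqref{Tq} with $\frac12u+\frac14q$, and add. We have $\TT u=\TT v+\frac12\TT q$, $\D(v)-\frac12\nablah v^\top=\frac12\nablah v$ and $\dz u=\dz v$. Also $\int\rho q\cdot\nablah\dz w=0$, since $\rho q$ is independent of $z$. Hence
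\begin{equation}\label{sum}
\begin{aligned}
\int u\cdot\TT u+\frac14\int q\cdot\TT q={}&-\frac12\int\rho\nablah v:\nablah u+\frac14\int\rho\nablah v^\top:\nablah q\\
&-\int\rho|\dz v|^2+\frac12\int\dz w\,\dvh(\rho u)\\
&-\int u\cdot\nablah\rho^\gamma-\eps\int\rho|v|^2v\cdot u.
\end{aligned}
\end{equation}
The matrix $\nablah q$ is symmetric and $\nablah u=\nablah v+\frac12\nablah q$, so the first two terms on the right add up to $-\frac12\int\rho|\nablah v|^2$. By \eqref{vw}, $\dvh(\rho u)=\dvh(\rho\overline u)-\rho\dz w$, so the fourth term equals $-\frac12\int\rho|\dz w|^2$. For the fifth, the first equation in \eqref{galerkin} gives
\begin{equation}\label{pressure}
\begin{aligned}
\int u\cdot\nablah\rho^\gamma&=-\frac\gamma{\gamma-1}\int\rho^{\gamma-1}\dvh(\rho\overline u)\\
&=\frac d{dt}\int\frac{\rho^\gamma}{\gamma-1}+\nu\gamma\int\rho^\gamma|q|^2.
\end{aligned}
\end{equation}
Combining this with \eqref{T}, and setting
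\[
\mathcal E:=\int\Bigl(\frac12\rho|u|^2+\frac18\rho|q|^2+\frac{\rho^\gamma}{\gamma-1}\Bigr),
\]
we arrive at the identity
\begin{equation}\label{kappa}
\begin{aligned}
&\frac{d\mathcal E}{dt}+\int\rho\Bigl(\frac12|\nablah v|^2+|\dz v|^2+\frac12|\dz w|^2\Bigr)+\nu\gamma\int\rho^\gamma|q|^2\\
&\qquad+\eps\int\rho\Bigl(|\nablah u|^2+\frac14|\nablah q|^2+|v|^4\Bigr)=-\frac\eps2\int\rho|v|^2v\cdot q.
\end{aligned}
\end{equation}

For any smooth $\mathbb R^2$-valued $f$, integration by parts gives
\[
\Bigl|\int\rho|f|^2f\cdot q\Bigr|=\Bigl|\int\rho\dvh(|f|^2f)\Bigr|\le4\int\rho|f|^2|\nablah f|.
\]
With $f=v$, this bounds the right side of \eqref{kappa} by $\frac\eps2\int\rho|v|^4+2\eps\int\rho|\nablah v|^2$, which is absorbed on the left since $\eps\le1/8$. With $f=q$, it gives $\int\rho|q|^4\le16\int\rho|\nablah q|^2$, an inequality of the type used in \cite{Ju}. Furthermore, $\int\rho|w|^2\le\int\rho|\dz w|^2$, because $w|_{z=0}=0$.

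It remains to bound $\mathcal E(0)$. Let $q_0:=\nablah\rho_0/\rho_0$ and $u_0:=v_0+\frac12q_0$, and form averages with weight $\rho_0$ and $\delta=1/n$. The initial conditions say that $q(0)=[q_0]$ and $P_n(\rho u)(0)=P_n(\rho(0)[u_0])$. Test the latter with $u(0)$. The Cauchy--Schwarz inequality and Lemma \ref{lm:favre}(a) give
\[
\int\rho(0)|u(0)|^2\le\int\rho(0)|[u_0]|^2\le\int\rho_0|u_0|^2,\qquad\int\rho(0)|q(0)|^2\le\int\rho_0|q_0|^2.
\]
Also $\int\rho(0)^\gamma\le\int\rho_0^\gamma$. Thus $\mathcal E(0)\le C(\gamma)K$, and integrating \eqref{kappa} proves \eqref{BD} with a constant $C_*$ that depends only on $\gamma$. Finally, substituting $u=v+\frac12q$ in \eqref{pressure} gives
\[
\frac d{dt}\int\frac{\rho^\gamma}{\gamma-1}+\eps\gamma\int\rho^\gamma|q|^2=-\int\rho^\gamma\dvh v,
\]
which implies \eqref{internal}.

\subsection{Global solvability}

Local solvability follows from a standard contraction argument (cf.\ \cite{FNP}). Take as unknowns $\rho\in C^2(\Omega_h)$ and $\mu:=P_n(\rho v)\in X_n$. For $\rho>0$, the operator $M_\rho:\phi\mapsto P_n(\rho\phi)$ is positive definite on $X_n$, and
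\[
u=M_\rho^{-1}\bigl(\mu+\tfrac12P_n\nablah\rho\bigr).
\]
Let $N(\rho,\mu)$ be the right side of the second equation in \eqref{galerkin}. Once the divergence is moved onto the test function, $N$ involves at most two derivatives of $\rho$. Hence $u$ and $N$ are bounded Lipschitz functions of $(\rho,\mu)$ on each set
\[
B_L:=\{(\rho,\mu):\ \|\rho\|_{C^2}+\|\mu\|_{L^2}\le L,\ \rho\ge1/L\}.
\]
Write \eqref{galerkin} as
\[
\rho(t)=G_{\nu t}\rho(0)-\int_0^t\dvh G_{\nu(t-s)}(\rho\overline u)(s)\,ds,\qquad\mu(t)=\mu(0)+\int_0^tN(\rho,\mu)\,ds.
\]
The operator $G_t$ neither increases $C^k$ norms nor decreases minima, and $\|\nabla G_tf\|_{C^k}\le Ct^{-1/2}\|f\|_{C^k}$. For data in $B_L$, the right sides therefore define a contraction of $C([0,\tau];B_{2L})$, with $\tau>0$ depending only on $L,n,\eps,\gamma$.

For given $u$, the density solves a linear parabolic equation with spatially smooth coefficients and smooth positive data. So the solution is smooth in space and $C^1$ in time. Moreover, by Gr\"onwall's inequality and the maximum principle, $\|\rho\|_{C^2}$ and $1/\min\rho$ remain bounded on any finite time interval on which $u$ remains bounded in $X_n$. To continue the solution for all time, it thus suffices to bound $u$.

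By \eqref{BD}, $\rho(t)$ stays in the set
\[
\mathcal K:=\Bigl\{r\in L^\gamma:\ r\ge0,\ \int r=\int\rho_0,\ \int r^\gamma\le C_*K\Bigr\},
\]
which is weakly compact in $L^\gamma$. The function $(r,\phi)\mapsto\int r|\phi|^2$ is continuous on the product of $\mathcal K$, with its weak topology, and the unit sphere of $X_n$. It is positive there, because a nonzero trigonometric polynomial vanishes only on a null set. Hence it has a positive minimum $c$, and \eqref{BD} gives
\[
c\,\|u(t)\|_{L^2}^2\le\int\rho|u|^2\le2C_*K.
\]
The solution is global, and Proposition \ref{prop:galerkin} is proved.

\section{Compactness and the proof of the theorem}\label{sec:compact}

\subsection{Convergence of approximating solutions}

\begin{prop}\label{prop:compact}
Let $(\rho_k,v_k,w_k)$ be $(\eps_k,n_k)$-solutions, where $\eps_k\to\eps\in[0,1/8]$ and $n_k\to\infty$ (the value $n_k=\infty$ is allowed). Suppose that for every $T$,
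\begin{equation}\label{tail}
\lim_{L\to\infty}\ \sup_k\iint_{Q_T\cap\{|v_k|>L\}}\rho_k|v_k|^2=0.
\end{equation}
Then there is an $(\eps,\infty)$-solution $(\rho,v,w)$ such that, along a subsequence and on every $Q_T$:
\begin{itemize}
\item $\rho_k\to\rho$ almost everywhere and in $L^p$ for all $p<\infty$;
\item $v_k\to v$ almost everywhere on $\{\rho>0\}$, and $\rho_k^{1/2}v_k\to\rho^{1/2}v$ in $L^2$;
\item $\rho_k^{1/2}\nabla v_k$ converges weakly in $L^2$ to a limit that equals $\rho^{1/2}\nabla v$ on $\{\rho>0\}$.
\end{itemize}
\end{prop}

\begin{proof}
We extract subsequences freely, using a diagonal argument over $T\in\mathbb N$.

\medskip\noindent\textbf{Step 1: Density and momentum.}
By \eqref{deriv}, \eqref{BD} and the Cauchy--Schwarz inequality, $\rho_k$ and $\rho_kv_k$ are bounded in $L^1(0,T;W^{1,1})$. Let $F_N$ be convolution with the Fej\'er kernel of degree $N$ on $\Omega_e$. Then $\|f-F_Nf\|_{L^1}\le\omega_N\|\nabla f\|_{L^1}$, where $\omega_N\to0$ is the first moment of the kernel. Fix $N$. For $n_k\ge N$, equations \eqref{weak1} and \eqref{weak2} show that $F_N\rho_k$ and $F_N(\rho_kv_k)$ are bounded in $W^{1,1}(0,T)$, with values in a finite-dimensional space. These sequences are thus precompact in $L^1(Q_T)$, and therefore so are $\rho_k$ and $\rho_kv_k$.

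We may assume that $\rho_k\to\rho$ and $\rho_kv_k\to m$ almost everywhere. By \eqref{sobolev}, $\rho_k\to\rho$ in every $L^p(Q_T)$, $p<\infty$. Put $v:=m/\rho$ on $\{\rho>0\}$ and $v:=0$ elsewhere. Then $v_k\to v$ almost everywhere on $\{\rho>0\}$.

\medskip\noindent\textbf{Step 2: Nonlinear functions of the velocity.}
For bounded continuous $h$, dominated convergence gives $\rho_k^{1/2}h(v_k)\to\rho^{1/2}h(v)$ in $L^2$ and $\rho_kh(v_k)\to\rho h(v)$ in $L^1$. Apply this to $h(\xi)=\chi(|\xi|/L)\xi$ and to $h(\xi)=\chi(|\xi|/L)|\xi|^2\xi$. The truncation errors are uniformly small as $L\to\infty$, by \eqref{tail} and by
\[
\eps_k\iint_{Q_T\cap\{|v_k|>L\}}\rho_k|v_k|^3\le\frac{C_*K}L.
\]
By Fatou's lemma, the same is true for the limit. Hence
\begin{equation}\label{strong}
\rho_k^{1/2}v_k\to\rho^{1/2}v\ \text{ in }L^2(Q_T),\qquad\eps_k\rho_k|v_k|^2v_k\to\eps\rho|v|^2v\ \text{ in }L^1(Q_T).
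\end{equation}

\medskip\noindent\textbf{Step 3: Weak limits.}
Let $g_k$ be one of $q_k$, $w_k$, $\nabla v_k$, $\dz w_k$. We may assume that $\rho_k^{1/2}g_k\rightharpoonup g^*$ in $L^2(Q_T)$. Define $g:=g^*/\rho^{1/2}$ on $\{\rho>0\}$ and $g:=0$ elsewhere. The factors $\rho_k^{1/2}$, $\rho_k^{1/2}v_k$ and $\rho_k^{\gamma-1/2}$ converge strongly in $L^2$, to limits that vanish on $\{\rho=0\}$. Therefore
\begin{equation}\label{products}
\rho_kg_k\rightharpoonup\rho g,\qquad\rho_kg_k\otimes v_k\rightharpoonup\rho g\otimes v,\qquad\rho_k^\gamma g_k\rightharpoonup\rho^\gamma g\qquad\text{in }L^1(Q_T).
\end{equation}
This defines $w$. It also shows that the identities $\nablah\rho_k=\rho_kq_k$ and \eqref{deriv} pass to the limit. So the other three limits $g$ are indeed $q$, $\nabla v$ and $\dz w$.

\medskip\noindent\textbf{Step 4: The limit is an $(\eps,\infty)$-solution.}
The symmetries and the mass are preserved. The bound \eqref{BD} is preserved by Fatou's lemma for the terms without derivatives or $w$, and by weak lower semicontinuity for the others. Here we use that $\rho_k^{1/2}$ and $\rho_k^{\gamma/2}$ converge in $L^2$, so that their gradients converge weakly. If $\eps>0$, we also use that $\rho_k^{1/4}q_k$ is bounded in $L^4$; multiplication by $\rho_k^{3/4}$ identifies its weak limit as $\rho^{1/4}q$ on $\{\rho>0\}$.

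The initial data converge in $L^1$. By \eqref{strong} and \eqref{products}, every term of \eqref{weak1} and \eqref{internal} converges, and so does every term of \eqref{weak2} when $\phi$ takes values in a fixed $X_N$. Truncating Fourier series extends \eqref{weak2} to all smooth $\phi$ that are even in $z$. For odd $\phi$, each term vanishes by symmetry.
\end{proof}

\subsection{Existence of weak solutions}\label{sec:final}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Fix $\eps>0$ and take the $(\eps,n)$-solutions of Proposition \ref{prop:galerkin}. By \eqref{BD}, the integrals in \eqref{tail} are at most $C_*K/(\eps L^2)$. Proposition \ref{prop:compact} applies as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $(\eps_k,\infty)$-solutions with $\eps_k\downarrow0$. They satisfy \eqref{MV}, whose right side is finite by \eqref{data} and independent of $k$. The integrals in \eqref{tail} are thus bounded by a constant times $1/\log(e+L^2)$. Proposition \ref{prop:compact} yields a $(0,\infty)$-solution $(\rho,v,w)$. We check that its restriction to $\Omega$ satisfies Definition \ref{def:weak}.

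The regularity follows from \eqref{BD} and conservation of mass. Let $\psi,\phi$ be test functions as in Definition \ref{def:weak}. Their even periodic extensions are Lipschitz. After applying $G_\delta$ they are admissible in \eqref{weak1} and \eqref{weak2}, and as $\delta\to0$ they converge boundedly and almost everywhere, together with their first derivatives. Hence \eqref{weak1} and \eqref{weak2}, with $\eps=0$, hold for the extensions. All the integrands are even in $z$, so these are the two required identities on $\Omega$. Note also that $\rho w$ is odd, $2$-periodic and absolutely continuous in $z$, so it vanishes at $z=0,1$.

By Proposition \ref{prop:uniform}, the approximating solutions satisfy \eqref{energy}. Their energy densities converge in $L^1(Q_T)$, and the dissipation, weighted by a test function $\theta(t)\ge0$, is weakly lower semicontinuous. Thus the limit satisfies \eqref{energy}, with the same initial value.

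Finally, \eqref{MV} passes to the limit by Fatou's lemma at almost every time. We have
\[
\int\rho_0(e+|v_0|^2)\log(e+|v_0|^2)\le C(\varpi)\Ez,\qquad K+K^{4\gamma-3}\le2\Ez(1+\Ez)^{8\gamma-7},
\]
the second by \eqref{K}. Adding \eqref{MV} and \eqref{BD} now gives \eqref{entropy} with the stated constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, 2005.

\bibitem{BD} D. Bresch and B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, \emph{Comm. Math. Phys.} 238 (2003), 211--223.

\bibitem{BDZ} D. Bresch, B. Desjardins and E. Zatorska, Two-velocity hydrodynamics in fluid mechanics: Part II. Existence of global $\kappa$-entropy solutions to compressible Navier--Stokes systems with degenerate viscosities, \emph{J. Math. Pures Appl.} 104 (2015); arXiv:1411.5488.

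\bibitem{DE} T. D. Drivas and G. L. Eyink, An Onsager singularity theorem for turbulent solutions of compressible Euler equations, \emph{Comm. Math. Phys.} 359 (2018); arXiv:1704.03409.

\bibitem{ENS} M. Ersoy, T. Ngom and M. Sy, Compressible primitive equations: formal derivation and stability of weak solutions, \emph{Nonlinearity} 24 (2011), 79--96.

\bibitem{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 3 (2001), 358--392.

\bibitem{GL} M. Gisclon and I. Lacroix-Violet, About the barotropic compressible quantum Navier--Stokes equations, \emph{Nonlinear Anal.} 128 (2015), 106--121.

\bibitem{HM} M. Hieber and P. B. Mucha, Existence of weak solutions to the three dimensional compressible primitive equations, arXiv:2612.10598.

\bibitem{Ju} A. J\"ungel, Global weak solutions to compressible Navier--Stokes equations for quantum fluids, \emph{SIAM J. Math. Anal.} 42 (2010), 1025--1045.

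\bibitem{JP} A. J\"ungel and F. Philipp, Chemotaxis compressible Navier--Stokes equations with density-dependent viscosity modeling vascular network formation, arXiv:2604.24725.

\bibitem{LV} I. Lacroix-Violet and A. F. Vasseur, Global weak solutions to the compressible quantum Navier--Stokes equation and its semi-classical limit, \emph{J. Math. Pures Appl.} 114 (2018); arXiv:1607.06646.

\bibitem{LS} T. Leslie and R. Shvydkoy, The energy balance relation for weak solutions of the density-dependent Navier--Stokes equations, \emph{J. Differential Equations} 261 (2016); arXiv:1602.08527.

\bibitem{LX} J. Li and Z. Xin, Global existence of weak solutions to the barotropic compressible Navier--Stokes flows with degenerate viscosities, arXiv:1504.06826.

\bibitem{LTW} J.-L. Lions, R. Temam and S. Wang, New formulations of the primitive equations of atmosphere and applications, \emph{Nonlinearity} 5 (1992), 237--288.

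\bibitem{LT} X. Liu and E. S. Titi, Global existence of weak solutions to the compressible primitive equations of atmospheric dynamics with degenerate viscosities, \emph{SIAM J. Math. Anal.} 51 (2019); arXiv:1808.03975.

\bibitem{MV} A. Mellet and A. Vasseur, On the barotropic compressible Navier--Stokes equations, \emph{Comm. Partial Differential Equations} 32 (2007), 431--452.

\bibitem{TG} T. Tang and H. Gao, On the stability of weak solution for compressible primitive equations, \emph{Acta Appl. Math.} 140 (2015), 133--145.

\bibitem{VY} A. F. Vasseur and C. Yu, Existence of global weak solutions for 3D degenerate compressible Navier--Stokes equations, \emph{Invent. Math.} 206 (2016), 935--974.

\bibitem{WDJ} F. Wang, C. Dou and Q. Jiu, Global weak solutions to 3D compressible primitive equations with density-dependent viscosity, arXiv:1712.04180.

\end{thebibliography}

\end{document}
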